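\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}_L}
\newcommand{\Y}{\mathbf{Y}_L}
\newcommand{\Xb}{\overline{\mathbf{X}}_L}
\newcommand{\Yb}{\overline{\mathbf{Y}}_L}
\newcommand{\EE}{\mathfrak{E}\cup(-\mathfrak{E})}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[A short construction of roll waves]{A short construction of two dimensional gravity-capillary roll waves for the inclined viscous shallow water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
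\subjclass[2020]{Primary 35Q35, 35C07; Secondary 35B32, 76A20}
\keywords{roll waves, viscous shallow water equations, local bifurcation, implicit function theorem}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Stevenson's theorem on the existence and local classification of small periodic roll waves for the two dimensional viscous shallow water equations on an incline. We rewrite the system as an invertible linear problem whose coefficients depend on the solution and whose forcing is determined by one Fourier coefficient of the free surface. A single implicit function argument then yields both the waves and their local uniqueness. The proof uses no bifurcation theorem, no description of the range of the linearization, and no separate estimate for uniqueness. The companion theorems on the shape and the nonexistence of roll waves follow in a few lines.
\end{abstract}

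\maketitle

\section{Introduction}

When a thin layer of liquid runs down a steep enough slope, the uniform flow gives way to a train of traveling crests known as roll waves. Most of their rigorous theory concerns profiles that are constant across the slope. Stevenson~\cite{S} constructed small viscous roll waves that vary in both horizontal directions and showed that, within a symmetry class, no other nontrivial solutions lie nearby. The aim of this note is to prove these results, in their full strength, by a shorter and more elementary argument.

\subsection{The inclined shallow water system in a traveling frame}

Fix an inverse Reynolds number $\mu>0$ and an inverse Bond number $\sigma>0$. In the nondimensional variables of~\cite{S}, the velocity $\mathsf{v}$ and depth $H$ of a film on a plane of tilt $\kappa\in\R$ obey
\[
\begin{cases}
H(\pd_t\mathsf{v}+\mathsf{v}\cdot\nabla\mathsf{v})+\mathsf{v}-\mu\nabla\cdot(H\mathbb{S}\mathsf{v})+H\nabla(1-\sigma\Delta)H=\kappa He_1,\\
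\pd_tH+\nabla\cdot(H\mathsf{v})=0,
\end{cases}
\]
where $\mathbb{S}\mathsf{v}=\nabla\mathsf{v}+\nabla\mathsf{v}^{\mathrm{t}}+2(\nabla\cdot\mathsf{v})I$. The uniform flow is $(\mathsf{v},H)=(\kappa e_1,1)$. A perturbation of it by $(u,\eta)(x-(\gamma+\kappa)te_1)$, with $u:\R^2\to\R^2$ and $\eta:\R^2\to\R$, is a solution exactly when
\begin{equation}\label{system}
\begin{cases}
(1+\eta)(u-\gamma e_1)\cdot\nabla u+u-\mu\nabla\cdot((1+\eta)\mathbb{S}u)+(1+\eta)\nabla(1-\sigma\Delta)\eta-\kappa\eta e_1=0,\\
-\gamma\pd_1\eta+\nabla\cdot((1+\eta)u)=0.
\end{cases}
\end{equation}
We abbreviate $\lambda=(\gamma,\kappa)$ and $w=(u,\eta)$. The solutions $(\lambda,0)$ are called trivial.

\subsection{Survey of related work}

The theory of roll waves goes back to the linear analysis of Jeffreys~\cite{J} and the discontinuous inviscid profiles of Dressler~\cite{D}. Needham and Merkin~\cite{NM} studied one dimensional viscous roll waves, and Johnson, Zumbrun, and Noble~\cite{JZN} showed that spectral stability of such waves implies nonlinear stability. Yang and Zumbrun~\cite{YZ} treat the multidimensional stability of inviscid roll waves. More recently, Meng and Tice~\cite{MT} constructed bores for the viscous Saint-Venant system with capillarity. Abraham and Wheeler~\cite{AW} constructed local and global branches of planar roll waves for the free boundary Navier-Stokes equations, using a theorem of Hale~\cite{H} for the local step.

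The closest work is~\cite{S}, which contains the only proof of Theorem~\ref{thm1} that we know. That proof determines the kernel and the range of the linearization, constructs complements of both, and verifies a transversality condition. It then establishes a multiparameter bifurcation theorem, in which existence follows Kielh\"ofer~\cite[Theorem I.19.6]{K} and uniqueness comes from an additional estimate modeled on Crandall and Rabinowitz~\cite[Lemma 1.12]{CR}. The other standard approach to a two dimensional kernel is Lyapunov-Schmidt reduction combined with translation symmetry, as in the work of Lokharu, Seth, and Wahl\'en~\cite{LSW} on doubly periodic water waves. There one solves two nonlinear problems in succession and factors the trivial solutions out of the second.

The devices that we combine are classical. Making a linear operator invertible by a finite rank correction is due to Schmidt~\cite{Sch}; see also Vainberg and Trenogin~\cite{VT}. Detecting a singular point through the response of a regularized system is familiar from the bordered systems of Griewank and Reddien~\cite{GR}. Freezing coefficients is routine for quasilinear equations. From~\cite{S} we take the function spaces, the choice of speed and tilt as parameters, and the elimination of the velocity that leads to the dispersion relation~\eqref{q}. We rederive everything that we use from that paper.

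\subsection{Main results and discussion}

For $L=(L_1,L_2)\in(0,\infty)^2$ let $\T^2_L=(\R/L_1\Z)\times(\R/L_2\Z)$. Writing $H^s_\bullet$ for the real valued functions of mean zero in $H^s$, we put
\[
\Xb=H^2(\T^2_L;\R^2)\times H^3_\bullet(\T^2_L),\qquad \Yb=L^2(\T^2_L;\R^2)\times H^1_\bullet(\T^2_L).
\]
Let $\X\subset\Xb$ and $\Y\subset\Yb$ be the closed subspaces fixed by the reflection
\begin{equation}\label{reflection}
(u_1,u_2,\eta)(x_1,x_2)\mapsto(u_1,-u_2,\eta)(x_1,-x_2).
\end{equation}
The relevant parameters are described by the set
\[
\mathfrak{E}=\Big\{(\gamma,\kappa)\in(1,\infty)^2\;:\;0<\kappa-\gamma\le\frac{4\mu}{\sigma}\gamma(\gamma^2-1)\Big\}.
\]
To $\lambda\in\EE$ we attach numbers $\rho>0$ and $\chi\in(0,1]$ and periods $\mathfrak{l}(\lambda)=\mathfrak{l}(-\lambda)$ by
\[
\rho=\sqrt{\frac{\kappa/\gamma-1}{16\pi^2\mu}},\qquad
\chi=\frac{\sqrt{1+4\pi^2\sigma\rho^2}}{|\gamma|},\qquad
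\mathfrak{l}(\lambda)=\frac1\rho\begin{cases}(1,1)&\text{if }\chi=1,\\ \big(1/\chi,1/\sqrt{1-\chi^2}\big)&\text{if }\chi<1.\end{cases}
\]
The case $\chi=1$ is the case of equality in the definition of $\mathfrak{E}$.

The following are Theorems 1, 2, and 3 of~\cite{S}. The first is the main one.

\begin{mainthm}[Existence and classification of small roll waves]\label{thm1}
Let $\lambda_\star=(\gamma_\star,\kappa_\star)\in\EE$ and $L=\mathfrak{l}(\lambda_\star)$. There are a splitting $\X=E\oplus Z$ with $\dim E=2$, numbers $\ep,\bar r>0$, and an open neighborhood $\mathcal{O}$ of $(\lambda_\star,0)$ in $\R^2\times\X$ with the following properties, where $K=\{v\in E:\|v\|_{\X}=1\}$.
\begin{enumerate}
\item There are smooth maps $\tilde w:[-\ep,\ep]\times K\to Z\cap B_{\X}(0,\bar r)$ and $\tilde\lambda:[-\ep,\ep]\times K\to B_{\R^2}(0,\bar r)$ such that
\begin{equation}\label{family}
\lambda=\lambda_\star+\alpha\tilde\lambda(\alpha,v),\qquad w=(u,\eta)=\alpha v+\alpha^2\tilde w(\alpha,v)
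\end{equation}
solves~\eqref{system} for every $(\alpha,v)\in[-\ep,\ep]\times K$. If $\alpha\ne0$, then $\eta\neq0$.
\item A point of $\mathcal{O}$ solves~\eqref{system} if and only if it is trivial or belongs to the family~\eqref{family}.
\end{enumerate}
\end{mainthm}

The next result identifies the leading term of~\eqref{family}. In particular, the small waves depend on both variables when $\chi<1$.

\begin{mainthm}[Leading order profile]\label{thm2}
In the setting of Theorem~\ref{thm1}, let $v=(U,h)\in K$.
\begin{enumerate}
\item For some $(A,B)\in\R^2\setminus\{0\}$,
\[
h(x)=\big(A\cos(2\pi x_1/L_1)+B\sin(2\pi x_1/L_1)\big)\cdot\begin{cases}1&\text{if }\chi=1,\\ \cos(2\pi x_2/L_2)&\text{if }\chi<1.\end{cases}
\]
\item With $\mathcal{R}_1,\mathcal{R}_2$ the Riesz transforms,
\[
U=-\gamma_\star\mathcal{R}_1(\mathcal{R}_1h,\mathcal{R}_2h)+\kappa_\star(1-\gamma_\star\pd_1-\mu\Delta)^{-1}\mathcal{R}_2(-\mathcal{R}_2h,\mathcal{R}_1h).
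\]
\item There is a constant $C$ such that the solutions~\eqref{family} obey $\|u-\alpha U\|_{L^\infty}+\|\eta-\alpha h\|_{L^\infty}\le C\alpha^2$ for $|\alpha|\le\ep$.
\end{enumerate}
\end{mainthm}

The last result covers all other parameters and assumes no symmetry.

\begin{mainthm}[Absence of small roll waves]\label{thm3}
Let $\lambda_\star\in\R^2\setminus(\EE)$ and $L\in(0,\infty)^2$. Then $(\lambda_\star,0)$ has a neighborhood in $\R^2\times\Xb$ in which every solution of~\eqref{system} is trivial.
\end{mainthm}

Here is the idea of the proof. Once its coefficients are frozen, system~\eqref{system} is linear, and at $(\lambda_\star,0)$ it fails to be invertible only at two or four frequencies. At those frequencies we raise the tilt from $\kappa$ to $\kappa+1$, and we compensate with a force on the right hand side. The resulting \emph{detuned} operator is invertible. Inverting it turns~\eqref{system} into
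\[
w=G(\lambda,w)\,\ell w,
\]
where $\ell w\in\C$ is one Fourier coefficient of $\eta$ and $G(\lambda,w):\C\to\X$ is real linear. If $\ell w=0$, then $w=0$. If $\alpha\neq0$, then the solutions with $\ell w=\alpha c$ are exactly the solutions of
\begin{equation}\label{idea}
\ell G(\lambda,w)c=c,\qquad w=\alpha G(\lambda,w)c.
\end{equation}
At $\alpha=0$ this pair has a triangular and invertible derivative in $(\lambda,w)$.

The point of~\eqref{idea} is that the unknown is still $w$. The usual argument solves for $w/\alpha$, so it gives uniqueness only in a cone around the kernel, and a further estimate must force all small solutions into that cone. For~\eqref{idea}, the uniqueness in the implicit function theorem already covers a full neighborhood. The linear theory shrinks as well. One invertibility statement replaces the study of the kernel, the range, and their complements in~\cite[Section 2]{S}, and it serves all three theorems and both signs of $\lambda_\star$. What remains of transversality is the pair of partial derivatives~\eqref{transversal}.

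Section~\ref{sec linear} inverts the detuned operator. Section~\ref{sec nonlinear} derives and solves~\eqref{idea}.

\subsection{Conventions of notation and standard tools}

We expand $f=\sum_{k\in\Gamma_L}\hat f(k)e^{\ii k\cdot x}$ over the lattice $\Gamma_L=(2\pi/L_1)\Z\times(2\pi/L_2)\Z$. As in~\cite{S}, $\|f\|_{H^s}^2=L_1L_2\sum_k(1+|k/2\pi|^2)^s|\hat f(k)|^2$. Products carry the Hilbert norm, so $K$ is a circle. The symbol of $\mathcal{R}_j$ is $\ii k_j/|k|$ for $k\neq0$ and $0$ for $k=0$. All Banach spaces, including $\C$, are regarded as real, and $\mathcal{L}$ denotes a space of bounded linear maps.

We use the following textbook facts without proof. On $\T^2_L$, the space $H^2$ is an algebra that embeds in $L^\infty$. The isomorphisms between two Banach spaces form an open set, on which inversion is smooth. We also use the contraction principle and the smooth implicit function theorem.

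\section{Linear Analysis}\label{sec linear}

For the rest of the paper we fix $\lambda_\star\in\R^2$ and $L$. If $\lambda_\star\in\EE$, then $L=\mathfrak{l}(\lambda_\star)$, and $\rho$ and $\chi$ are evaluated at $\lambda_\star$. Otherwise $L$ is arbitrary.

\subsection{Analysis of the symbol}

For $\lambda,k\in\R^2$ define
\begin{equation}\label{q}
q_\lambda(k)=|k|^2+\sigma|k|^4-\gamma^2k_1^2+\ii k_1\big(\kappa-\gamma-4\mu\gamma|k|^2\big),
\end{equation}
and let $V=\{k\in\R^2\setminus\{0\}:q_{\lambda_\star}(k)=0\}$.

\begin{lem}[Resonant frequencies]\label{lem zeros}
If $\lambda_\star\notin\EE$, then $V$ is empty. Otherwise $V=\{(\pm p_1,\pm p_2)\}\subset\Gamma_L$, with independent signs, where
\[
p=(p_1,p_2)=\begin{cases}(2\pi/L_1,0)&\text{if }\chi=1,\\(2\pi/L_1,2\pi/L_2)&\text{if }\chi<1.\end{cases}
\]
\end{lem}

\begin{proof}
If $k\in V$, the real part of~\eqref{q} forces $\gamma_\star k_1\ne0$. We may therefore assume $\gamma_\star\neq0$, and then $k\neq0$ lies in $V$ exactly when
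\[
4\mu|k|^2=\kappa_\star/\gamma_\star-1,\qquad \gamma_\star^2k_1^2=|k|^2(1+\sigma|k|^2).
\]
These equations are compatible with $0<|k|^2$ and $k_1^2\le|k|^2$ if and only if $0<\kappa_\star/\gamma_\star-1\le\frac{4\mu}{\sigma}(\gamma_\star^2-1)$, which says that $\lambda_\star\in\EE$. In that case they read $|k|=2\pi\rho$ and $|k_1|=2\pi\rho\chi$.
\end{proof}

\subsection{Analysis of the detuned operator}

Let $\Pi$ be the Fourier multiplier whose symbol is the indicator function $\mathbf{1}_V$. Thus $\Pi=0$ when $V$ is empty. Define $T_\lambda\in\mathcal{L}(\Xb,\Yb)$ by
\begin{equation}\label{T0}
T_\lambda(U,h)=\begin{pmatrix}A_\gamma U+\nabla(1-\sigma\Delta)h-(\kappa h+\Pi h)e_1\\ \nabla\cdot U-\gamma\pd_1h\end{pmatrix},
\end{equation}
where $A_\gamma U=U-\gamma\pd_1U-\mu\nabla\cdot\mathbb{S}U$. Without the term $\Pi h$, this is the linearization of~\eqref{system} at $w=0$.

\begin{prop}[Invertibility after detuning]\label{prop linear}
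Set $a_\gamma(k)=1-\ii\gamma k_1+4\mu|k|^2$. If $T_\lambda(U,h)=(f,g)$, then
\begin{equation}\label{scalar}
\big(q_\lambda(k)+\ii k_1\mathbf{1}_V(k)\big)\hat h(k)=a_\gamma(k)\hat g(k)-\ii k\cdot\hat f(k)\qquad\text{for all }k\in\Gamma_L\setminus\{0\}.
\end{equation}
Moreover, $T_{\lambda_\star}:\Xb\to\Yb$ is an isomorphism.
\end{prop}

\begin{proof}
Since $\nabla\cdot\mathbb{S}U=\Delta U+3\nabla(\nabla\cdot U)$, the symbol of $A_\gamma$ is $(1-\ii\gamma k_1+\mu|k|^2)I+3\mu\,k\otimes k$. Its Hermitian part is at least $(1+\mu|k|^2)I$, so $A_\gamma:H^2\to L^2$ is an isomorphism. The first row of $T_\lambda(U,h)=(f,g)$ therefore just determines $U\in H^2$ as a bounded linear function of $(f,h)\in L^2\times H^3$. The divergence of that row is
\[
a_\gamma\,\ii k\cdot\hat U=\ii k\cdot\hat f+\big(|k|^2+\sigma|k|^4+\ii k_1(\kappa+\mathbf{1}_V)\big)\hat h.
\]
The second row is $\ii k\cdot\hat U-\ii\gamma k_1\hat h=\hat g$, which is automatic at $k=0$. Multiplying it by $a_\gamma\ne0$ and substituting, we see that, given the first row, it is equivalent to~\eqref{scalar}.

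Now take $\lambda=\lambda_\star$. The coefficient of $\hat h$ in~\eqref{scalar} equals $q_{\lambda_\star}(k)\ne0$ off $V$ and $\ii k_1\ne0$ on $V$, and it is asymptotic to $\sigma|k|^4$ at infinity. Its modulus is thus bounded below by a positive multiple of $|k|^4$ on $\Gamma_L\setminus\{0\}$. Hence~\eqref{scalar} has a unique solution $h$ of mean zero, and $\|h\|_{H^3}\le C(\|f\|_{L^2}+\|g\|_{H^1})$. The functions $h$ and $U$ are real because $k\mapsto-k$ conjugates every symbol involved.
\end{proof}

\section{Nonlinear Analysis}\label{sec nonlinear}

\subsection{Implicit functions over a compact set}

We need the implicit function theorem in the presence of a compact parameter. This version is standard, and we include its proof.

\begin{lem}[Implicit functions]\label{lem ift}
Let $K$ be a compact smooth manifold, let $\mathcal{U}$ be an open neighborhood of a point $z_\star$ in a Banach space, and let $F$ be a smooth map from $\R\times K\times\mathcal{U}$ to a Banach space. Suppose that for each $v\in K$ we have $F(0,v,z_\star)=0$ and $M_v=D_zF(0,v,z_\star)$ is an isomorphism. Then there are $\ep>0$ and an open ball $\mathcal{B}\subset\mathcal{U}$ centered at $z_\star$ such that $F(\alpha,v,\cdot)$ has exactly one zero in $\mathcal{B}$ whenever $|\alpha|<2\ep$ and $v\in K$. This zero depends smoothly on $(\alpha,v)$.
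\end{lem}

\begin{proof}
The map $\Phi(\alpha,v,z)=z-M_v^{-1}F(\alpha,v,z)$ satisfies $\Phi=z_\star$ and $D_z\Phi=0$ on the compact set $\{0\}\times K\times\{z_\star\}$. Choose a ball $\mathcal{B}=B(z_\star,r)$ with closure in $\mathcal{U}$ such that $\|D_z\Phi\|\le1/2$ on $[-r,r]\times K\times\overline{\mathcal{B}}$. Then choose $0<\ep<r/2$ such that $\|\Phi(\alpha,v,z_\star)-z_\star\|<r/2$ for $|\alpha|<2\ep$ and $v\in K$. For such $(\alpha,v)$, the map $\Phi(\alpha,v,\cdot)$ is a contraction of $\overline{\mathcal{B}}$ into $\mathcal{B}$, so it has exactly one fixed point. There $D_zF=M_v(I-D_z\Phi)$ is invertible, and the usual implicit function theorem gives smoothness.
\end{proof}

\subsection{Factorization of the shallow water system}

For $w=(u,\eta)\in\Xb$ we freeze the coefficients of~\eqref{system} and detune, obtaining the linear operator
\[
T(\lambda,w)(U,h)=T_\lambda(U,h)+\begin{pmatrix}((1+\eta)u-\gamma\eta e_1)\cdot\nabla U-\mu\nabla\cdot(\eta\,\mathbb{S}U)+\eta\nabla(1-\sigma\Delta)h\\ \nabla\cdot(\eta U)\end{pmatrix}.
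\]
By construction, system~\eqref{system} is the same as
\begin{equation}\label{factored}
T(\lambda,w)w=-((\Pi\eta)e_1,0).
\end{equation}

In the first row of $T(\lambda,w)-T_\lambda$, the coefficients are polynomials in $\gamma$ and in $u,\eta,\nabla\eta\in H^2\subset L^\infty$, and they multiply derivatives of $(U,h)$ that lie in $L^2$. The second row is the divergence of $\eta U\in H^2$. Hence $T:\R^2\times\Xb\to\mathcal{L}(\Xb,\Yb)$ is a continuous polynomial, and in particular it is smooth. By Proposition~\ref{prop linear}, the set
\[
\mathcal{N}=\{(\lambda,w)\in\R^2\times\Xb\;:\;T(\lambda,w)\text{ is an isomorphism}\}
\]
is an open neighborhood of $(\lambda_\star,0)$, and $T(\lambda,w)^{-1}$ is smooth on it.

In the rest of this subsection let $\lambda_\star\in\EE$. Define $\ell\in\mathcal{L}(\X,\C)$ by $\ell(u,\eta)=\hat\eta(p)$. As $\eta$ is real and even in $x_2$, this one coefficient determines $\hat\eta$ on all of $V$. Explicitly,
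\begin{equation}\label{phi}
\Pi\eta=\varphi_{\ell w},\qquad\text{where}\quad\varphi_c(x)=(\#V)\operatorname{Re}(ce^{\ii p_1x_1})\cos(p_2x_2).
\end{equation}
Here $\#V\in\{2,4\}$ is the cardinality of $V$, and $\hat\varphi_c(p)=c$. We also put $d(\lambda)=q_\lambda(p)/(\ii p_1)$, so that $d(\lambda_\star)=0$. From~\eqref{q} we read off
\begin{equation}\label{transversal}
\pd_\kappa d(\lambda_\star)=1,\qquad\operatorname{Im}\pd_\gamma d(\lambda_\star)=2\gamma_\star p_1\neq0.
\end{equation}
Therefore the derivative $d'(\lambda_\star):\R^2\to\C$ is invertible.

\begin{prop}[Fixed point form]\label{prop fixed}
On $\mathcal{U}=\mathcal{N}\cap(\R^2\times\X)$, the formula
\[
G(\lambda,w)c=-T(\lambda,w)^{-1}(\varphi_ce_1,0)
\]
defines a smooth map $G:\mathcal{U}\to\mathcal{L}(\C,\X)$. A point $(\lambda,w)\in\mathcal{U}$ solves~\eqref{system} if and only if
\begin{equation}\label{fixed}
w=G(\lambda,w)\ell w.
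\end{equation}
Furthermore, for $(\lambda,0)\in\mathcal{U}$ and $c\in\C$,
\begin{equation}\label{response}
(1+d(\lambda))\,\ell G(\lambda,0)c=c.
\end{equation}
\end{prop}

\begin{proof}
The operator $T(\lambda,w)$ is built from $w$, the vector $e_1$, the multiplier $\Pi$, whose symbol is even in $k_2$, and operations that commute with orthogonal changes of variables. For $w\in\X$ it therefore commutes with the reflection~\eqref{reflection}. So does its inverse, which thus sends $(\varphi_ce_1,0)\in\Y$ into $\X$. Equation~\eqref{fixed} is~\eqref{factored} combined with~\eqref{phi}. Equation~\eqref{response} is~\eqref{scalar} at $k=p$ with $(f,g)=(-\varphi_ce_1,0)$, divided by $\ii p_1$.
\end{proof}

\subsection{Conclusions}

We begin with nonexistence, which is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Lemma~\ref{lem zeros} we have $\Pi=0$, so~\eqref{factored} reads $T(\lambda,w)w=0$. For $(\lambda,w)\in\mathcal{N}$ this forces $w=0$.
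\end{proof}

We turn to the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $G_\star=G(\lambda_\star,0)$. By~\eqref{response}, $\ell G_\star$ is the identity of $\C$. Hence $G_\star\ell$ is a bounded projection of $\X$ onto the plane $E=G_\star\C$ along $Z=\ker\ell$. In particular, each $v\in K$ satisfies $v=G_\star\ell v$ and $\ell v\neq0$. Define $F:\R\times K\times\mathcal{U}\to\C\times\X$ by
\begin{equation}\label{F}
F(\alpha,v,\lambda,w)=\big(\ell G(\lambda,w)\ell v-\ell v,\;\;w-\alpha G(\lambda,w)\ell v\big).
\end{equation}
Then $F(0,v,\lambda_\star,0)=0$. Differentiating~\eqref{response}, we find that the derivative of $F$ in $(\lambda,w)$ at this point is the block operator
\[
\begin{pmatrix}-(\ell v)\,d'(\lambda_\star)&*\\0&I\end{pmatrix}:\R^2\times\X\to\C\times\X.
\]
It is an isomorphism by~\eqref{transversal}. Lemma~\ref{lem ift} provides $\ep>0$ and a ball $\mathcal{B}\subset\mathcal{U}$ about $(\lambda_\star,0)$ in which $F(\alpha,v,\cdot)$ has exactly one zero $(\Lambda,W)(\alpha,v)$ for $|\alpha|<2\ep$ and $v\in K$. This zero is smooth in $(\alpha,v)$ and equals $(\lambda_\star,0)$ when $\alpha=0$.

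\emph{First item.} Put $y(\alpha,v)=G(\Lambda,W)\ell v$. The equation $F=0$ says that $\ell y=\ell v$ and $W=\alpha y$. It follows that $\ell W=\alpha\ell v$, and so $W=G(\Lambda,W)\ell W$. Thus $(\Lambda,W)$ solves~\eqref{system}, and its free surface is nonzero for $\alpha\ne0$ because then $\ell W\neq0$. Since $y(0,v)=v$, we obtain~\eqref{family} with the smooth maps
\[
\tilde\lambda(\alpha,v)=\int_0^1(\pd_\alpha\Lambda)(t\alpha,v)\,\mathrm{d}t,\qquad\tilde w(\alpha,v)=\int_0^1(\pd_\alpha y)(t\alpha,v)\,\mathrm{d}t.
\]
We have $\tilde w\in Z$ because $\ell y$ does not depend on $\alpha$. Let $\bar r$ exceed the maxima of $|\tilde\lambda|$ and $\|\tilde w\|_{\X}$ on the compact set $[-\ep,\ep]\times K$.

\emph{Second item.} Let $\mathcal{O}=\{(\lambda,w)\in\mathcal{B}:\|G_\star\ell w\|_{\X}<\ep\}$. We already know that the trivial points and the points~\eqref{family} are solutions. Conversely, suppose that $(\lambda,w)\in\mathcal{O}$ solves~\eqref{system}. If $\ell w=0$, then $w=0$ by~\eqref{fixed}. Otherwise $G_\star\ell w=\alpha v$ for some $0<\alpha<\ep$ and $v\in K$. Then $\ell w=\alpha\ell v$, and~\eqref{fixed} becomes $w=\alpha G(\lambda,w)\ell v$. Applying $\ell$ and canceling $\alpha$ gives $\ell v=\ell G(\lambda,w)\ell v$. So $F(\alpha,v,\lambda,w)=0$, and therefore $(\lambda,w)=(\Lambda,W)(\alpha,v)$.
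\end{proof}

The profile is obtained by writing out the elements of $E$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $v=(U,h)\in\X$, the identity $v=G_\star\ell v$ means that $T_{\lambda_\star}v=-((\Pi h)e_1,0)$. In other words, $E$ is the kernel of the linearized system
\begin{equation}\label{linearized}
A_{\gamma_\star}U+\nabla(1-\sigma\Delta)h=\kappa_\star he_1,\qquad\nabla\cdot U=\gamma_\star\pd_1h.
\end{equation}
Let $v\in K$. By~\eqref{scalar}, $\hat h$ vanishes off $V$. Thus $h=\varphi_{\ell v}$ with $\ell v\ne0$, which is the first item.

The mean of the first equation in~\eqref{linearized} gives $\hat U(0)=0$. Its curl gives $(1-\gamma_\star\pd_1-\mu\Delta)\omega=-\kappa_\star\pd_2h$ for $\omega=\pd_1U_2-\pd_2U_1$. The second item now follows from the identities $\Delta U=\nabla(\nabla\cdot U)+(-\pd_2\omega,\pd_1\omega)$ and $\Delta^{-1}\pd_i\pd_j=-\mathcal{R}_i\mathcal{R}_j$. The third follows from $\|\tilde w\|_{\X}<\bar r$ and the embedding $H^2\subset L^\infty$.
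\end{proof}

This completes the proofs of the three theorems. We end with two consequences of the uniqueness of the zero of~\eqref{F}. The second is asserted, without a full proof, in~\cite[Section 1.3]{S}.

\begin{cor}[Symmetries of the family]
The solutions~\eqref{family} have the following properties.
\begin{enumerate}
\item Solutions with the same $\alpha$ are translates of one another in $x_1$. The parameter $\lambda$ is independent of $v$ and even in $\alpha$, so $\lambda=\lambda_\star+O(\alpha^2)$.
\item If $\chi=1$ and $|\alpha|$ is small enough, then $w$ is independent of $x_2$ and $u_2=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The isometries $\tau_sw=w(\cdot+se_1)$ satisfy $\ell\tau_s=e^{\ii p_1s}\ell$ and $G(\lambda,\tau_sw)\ell\tau_sv=\tau_sG(\lambda,w)\ell v$. They therefore preserve $E$ and act transitively on $K$. If $F$ vanishes at $(\alpha,v,\lambda,w)$, then it also vanishes at $(\alpha,\tau_sv,\lambda,\tau_sw)$ and at $(-\alpha,-v,\lambda,w)$. Uniqueness in $\mathcal{B}$ gives the first item.

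Let $\chi=1$, so that $\varphi_c$ is independent of $x_2$, and let $X_0\subset\X$ be the closed subspace of elements independent of $x_2$. These have $u_2=0$ by parity. For $w\in X_0$ the operator $T(\lambda,w)$ commutes with translations in $x_2$, so $G(\lambda,w)$ takes values in $X_0$. Lemma~\ref{lem ift} thus applies to~\eqref{F} with $X_0$ in place of $\X$. For small $|\alpha|$ the zero that it produces lies in $\mathcal{B}$, and hence equals $(\Lambda,W)(\alpha,v)$.
\end{proof}

\end{document}
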